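\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\eps}{\epsilon}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\setlength{\baselineskip}{1.2\baselineskip}
\renewcommand{\thesubsection}{\thetheorem}

\title{The decomposition of symmetric genus-one helicoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hoffman and White: an embedded
genus-one helicoid containing its axis and a horizontal line meets the
asymptotic helicoid in those lines only, and is cut by them into two
congruent disks, one on each side of the helicoid. We show that the
complement of the horizontal line is fibered by circles, the fibers being
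cut out by the rotations of the helicoid about its axis. The same argument
covers the periodic surfaces.
\end{abstract}

\keywords{embedded minimal surface, helicoid, level sets}
\subjclass[2020]{Primary: 53A10}
\maketitle

\section{Introduction and Statement of Results}

This paper concerns the position of a genus-one helicoid relative to the
helicoid that it approaches at infinity. Write $X$, $Y$, $Z$ for the
coordinate axes of $\RR^3$, $O$ for the origin, and $(r,\theta,z)$ for
cylindrical coordinates. The standard helicoid is
\[
   H=\{(s\cos t,\,s\sin t,\,t): s,t\in\RR\}.
\]
Its rotation about $Z$ through an angle $c$ will be called $H_c$. Thus $H_c$
depends only on $c$ modulo $\pi$, and it is the zero set of
\begin{equation}\label{eta}
   \eta_c=y\cos(z+c)-x\sin(z+c)=r\sin(\theta-z-c).
\end{equation}
The two sides of $H$ are $H^+=\{\eta_0>0\}$ and $H^-=\{\eta_0<0\}$.
A \emph{symmetric, nonperiodic genus-one helicoid} is a properly embedded
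minimal surface $S\subset\RR^3$ that is homeomorphic to a once-punctured
torus, is asymptotic to $H$ (Definition~\ref{asymptotic}), and contains
$X\cup Z$.

Such surfaces were constructed by Weber, Hoffman and Wolf \cite{WHW} and,
variationally, by Hoffman and White \cite{HW08}. In
\cite[Theorem~2.5]{HW09}, Hoffman and White showed that all of them decompose
in the same way:

\vspace{0.1in}
{\em The intersection $S\cap H$ equals $X\cup Z$, and the rest of $S$ is a
pair of congruent disks, one in $H^+$ and one in $H^-$. For $0<c<\pi$, each
disk meets $H_c$ in one smooth arc, which runs from the positive to the
negative $z$-axis.}
\vspace{0.1in}

This is Theorem~\ref{nonperiodic} below. It is an ingredient in the recent
proof by Ji, Liu, Xie and Yang \cite{JLXY} that $S$ is unique, so that
result does not supply a second proof. We know of no earlier proof besides
the original one.

There is a periodic counterpart. Let $h>0$, and let $\sigma$ be the screw
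motion $(r,\theta,z)\mapsto(r,\theta+2h,z+2h)$. A \emph{symmetric, periodic
genus-one helicoid} is a connected, properly embedded, $\sigma$-invariant
minimal surface $S$ containing $X\cup Z$, such that $S/\sigma$ is a
twice-punctured torus asymptotic to $H/\sigma$. We include in the definition
the normalization of \cite[\S1]{HW09}: the plane $\{z=h\}$ meets $S$
exactly in the line $L=H\cap\{z=h\}$. Examples exist for all $h>\pi/2$
\cite{HKW,WHW,HW08}. Their decomposition, also due to Hoffman and White, is
Theorem~\ref{periodic}.

The proof in \cite{HW09} starts by showing that $S\setminus(X\cup Z)$ is a
pair of disks. It then studies a branch of $\theta-z$ on one disk, whose
boundary includes the axis. The point of the present paper is that one
should not cut along the axis. Taken \emph{modulo $\pi$}, the function
$\theta-z$ is smooth on all of $S$. It vanishes on $X$ and at infinity, and
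$S\setminus X$ is an annulus. We therefore get a real function on a sphere
whose only local extrema are at the two poles, and by Euler's formula its
other level sets are circles. Evaluating a symmetry at one point shows that
the range is $[0,\pi]$. The two disks are then read off from the fibration.
In this way we dispense with the preliminary construction of the disks, the
completion of a disk at the origin, the case analysis of level curves ending
on $Z$, the fixed point theorem for involutions of a disk, and the limiting
argument that determines the range of the function.

Several ingredients are borrowed. From \cite{HW09} we take the function
$\theta-z$, the symmetry argument in Lemma~\ref{annulus}, and the idea of
making a level curve cross $Y$. The use of a foliation by half-helicoids is
related there to work of Hardt and Rosenberg \cite{HR}. Our count of level
curves is an elementary instance of the Morse--Rad\'o theory of Hoffman,
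Mart\'{\i}n and White \cite{HMW}, where the device of collapsing level
curves to points also appears. Along $Z$, our function is essentially the
angle between normals considered in \cite[\S7]{JLXY}. No result of these
papers is assumed below.

Section~\ref{angle} constructs the function and describes it locally and at
infinity. Section~\ref{structure} contains the global argument.

\section{The angle function of a symmetric genus-one helicoid}\label{angle}

From now on $S$ is a symmetric genus-one helicoid of either kind. In the
nonperiodic case we put $h=\infty$, and in both cases we set
\[
   M=S\cap\{|z|<h\},\qquad Z^\pm=Z\cap\{0<\pm z<h\}.
\]
Then $M$ is a once-punctured torus. Indeed, in the periodic case $M$ is
identified with $(S/\sigma)\setminus L$, and $L$ is an embedded arc joining
the two punctures of $S/\sigma$.

Let $\rho_X$, $\rho_Y$, $\rho_Z$ be the half-turns about the axes. By Schwarz
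reflection, $\rho_X$ and $\rho_Z$ preserve $S$ and $M$. Hence so does
$\rho_Y=\rho_X\circ\rho_Z$.

\stepcounter{theorem}
\subsection{The angle function extends across the axis}

On $S\setminus Z$, define
\[
   \varphi=\theta-z\in\RR/\pi\ZZ .
\]
Near a point $p\in S$ we use coordinates $(s,t)$, centered at $p$, given by
orthogonal projection to $T_pS$. If $p\in Z$, we choose them so that
$Z=\{s=0\}$. In that case the function $x+iy$ on $S$ vanishes where $s=0$,
and its $s$-derivative at $p$ has modulus one. So
\begin{equation}\label{factor}
   x+iy=s\,\zeta(s,t),\qquad\text{with $\zeta$ smooth and $\zeta(p)\neq0$.}
\end{equation}
Since $\theta\equiv\arg\zeta$ modulo $\pi$ for either sign of $s$, the formula
$\varphi=\arg\zeta-z$ extends $\varphi$ smoothly across $Z$. We call the
resulting map $\varphi:S\to\RR/\pi\ZZ$ the \emph{angle function}. It satisfies
\begin{equation}\label{basic}
   S\cap H_c=Z\cup\varphi^{-1}(c),\qquad
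   \varphi\circ\rho_Y=-\varphi,\qquad
   \varphi|_X=0 .
\end{equation}
The first identity is \eqref{eta}. The other two are clear off $Z$, and hold
on $Z$ by continuity. For the same reason, in the periodic case $\varphi$
vanishes on the two lines $S\cap\{|z|=h\}$.

The next lemma rests on the classical description of how two minimal surfaces
intersect (see \cite[Theorem~7.3]{CM}); we include the argument.

\begin{lemma}\label{local}
Let $p\in S$ and $c=\varphi(p)$. There is an integer $k=k(p)\ge1$ with the
following properties.
\begin{enumerate}[\upshape 1.]
\item Near $p$, the set $\varphi^{-1}(c)$ consists of $2k$ arcs issuing from
$p$ and otherwise disjoint, and $\varphi-c$ changes sign across each arc. In
particular, $\varphi$ has no local extremum at $p$.
\item If $k=1$, then $d\varphi(p)\ne0$. If moreover $p\in Z$, then the
derivative of $\varphi$ along $Z$ is nonzero at $p$.
\end{enumerate}
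\end{lemma}

\begin{proof}
Note that $p\in H_c$ and that $\nabla\eta_c$ never vanishes. We first check
that $\eta_c|_S$ has a nonzero Taylor series at $p$ whose lowest-order term
$P$ is harmonic. If $S$ is transverse to $H_c$ at $p$, then $P$ is linear.
Otherwise both surfaces are graphs of analytic functions over $T_pS$. The
difference $v$ of these functions is not identically zero, because $S$ is not
a helicoid. Subtracting the two minimal surface equations gives
$a_{ij}v_{ij}+b_iv_i=0$, with smooth coefficients and
$a_{ij}(p)=\delta_{ij}$. So the lowest-order term of $v$ is harmonic, and
$\eta_c|_S$ is $v$ times a nonvanishing function.

Being homogeneous and harmonic in two variables, $P$ is a product of pairwise
nonproportional real linear forms. By \eqref{eta} and \eqref{factor}, near $p$
we have
\[
   \eta_c|_S=\pm r\sin(\varphi-c)\ \text{ if $p\notin Z$},\qquad
   \eta_c|_S=\pm s\,|\zeta|\sin(\varphi-c)\ \text{ if $p\in Z$}.
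\]
The lowest-order term of $\varphi-c$ is thus a nonzero multiple of $P$ or of
$P/s$, respectively. It too is a product of pairwise nonproportional linear
forms, and if $p\in Z$, none of them is a multiple of $s$. Let $k$ be the
number of these forms. Then $k\geq1$ since $\varphi(p)=c$, and statement~2 is
immediate. In polar coordinates $(\varrho,\omega)$ about $p$, the function
$\varrho^{-k}(\varphi-c)$ is smooth up to the circle $\varrho=0$, where it has
exactly $2k$ zeros, all simple. The implicit function theorem gives
statement~1.
\end{proof}

\stepcounter{theorem}
\subsection{The angle function vanishes at infinity}

\begin{definition}\label{asymptotic}
Let $\nu$ be a unit normal field on $H$. That $S$ is \emph{asymptotic} to $H$
means that, outside a compact set, $S$ is the normal graph
$\{p+u(p)\nu(p)\}$ of a function $u$ defined outside a compact subset of $H$,
with $|u|+|Du|\to0$ at infinity.\footnote{In \cite{HW09} the domain of $u$ is
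not specified. Since $S$ is proper and has no boundary, that domain contains
a neighborhood of infinity, so the definitions agree.} In the periodic case
the same is required of $S/\sigma$ and $H/\sigma$.
\end{definition}

\begin{lemma}\label{infinity}
$\varphi(q)\to0$ as $q$ leaves every compact subset of $M$.
\end{lemma}

\begin{proof}
In the periodic case $\varphi$ vanishes on $S\cap\{|z|=h\}$, so in either case
we need only consider $|q|\to\infty$. By continuity we may assume $q\notin Z$.
Fix $\eps\in(0,\tfrac12)$ and write $q=p+u(p)\nu(p)$. If $|q|$ is large, then
\begin{equation}\label{small}
   |u(p)|\le\eps\min\{1,r(p)\}.
\end{equation}
For $r(p)\geq1$ this holds because $u\to0$. If $r(p)<1$, then $S$ is
nonperiodic and $|z(p)|$ is large. Since $Z\subset S\cap H$ and $H$ has a
tubular neighborhood of uniform width, $u$ vanishes on $Z$ at such heights.
Integrating $Du$ along the horizontal ruling from $Z$ to $p$ gives
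\eqref{small}.

By \eqref{small}, $p\notin Z$, and on the segment from $p$ to $q$ we have
$r\geq r(p)/2$. Hence $|\nabla(\theta-z)|\le 1+2/r(p)$ there, and $\theta-z$
changes along the segment by at most $3\eps$. At $p\in H$ it is a multiple
of $\pi$.
\end{proof}

\section{The structure of symmetric genus-one helicoids}\label{structure}

\stepcounter{theorem}
\subsection{The complement of the horizontal line is fibered by circles}

Let $A=M\setminus X$. The genus enters the global argument only through the
following fact.

\begin{lemma}\label{annulus}
$A$ is an open annulus.
\end{lemma}

\begin{proof}
In the torus $M\cup\{\infty\}$, the set $X\cup\{\infty\}$ is a simple closed
curve. If it separated, the components of $A$ would be a disk and a punctured
torus. But $\rho_X$ switches the two sides of $X$ in $M$, so it would carry
one component homeomorphically onto the other. Thus the curve does not
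separate, and its complement is an annulus.
\end{proof}

\begin{proposition}\label{fibration}
On $A$, the angle function lifts to a proper submersion $f:A\to(0,\pi)$. Each
level set $\Gamma_c=f^{-1}(c)$, $0<c<\pi$, is a smooth simple closed curve,
and $f$ maps each of $Z^+$ and $Z^-$ diffeomorphically onto $(0,\pi)$.
\end{proposition}

\begin{proof}
Add one point, a \emph{pole}, at each end of $A$ to form a sphere $\hat A$. By
\eqref{basic} and Lemma~\ref{infinity}, $\varphi$ extends continuously to
$\hat A$ with value $0$ at the poles. As $\hat A$ is simply connected, the
extension lifts to a continuous function $f:\hat A\to\RR$. By
Lemma~\ref{local}, $f$ has no local extremum in $A$. Its minimum is therefore
attained only at one pole, and its maximum only at the other. Both values are
multiples of $\pi$, so we may choose the lift to make them $0$ and $m\pi$,
where $m\ge1$ is an integer. Then $f$ maps $A$ properly onto $(0,m\pi)$.

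\medskip
Claim 1: For $0<c<m\pi$, the set $\Gamma_c=f^{-1}(c)$ is a simple closed curve,
and $k(p)=1$ at each of its points.

\begin{proof}[Proof of Claim 1]
The set $\Gamma_c$ is nonempty and compact. By Lemma~\ref{local} it is a finite
graph, with valence $2k(p)$ at $p$. Choose a finite vertex set that meets
every component and contains all points with $k>1$. The number of edges is
then $\sum_p k(p)$, summed over the vertices. If $\Gamma_c$ has $n$ components
and $\hat A\setminus\Gamma_c$ has $N$, Euler's formula reads
\[
   N=1+n+\sum_p\bigl(k(p)-1\bigr).
\]
Each component of $\hat A\setminus\Gamma_c$ has $f=c$ on its boundary and
$f\neq c$ inside. It therefore contains a local extremum of $f$, which must be
a pole. Hence $N\le2$, and this forces $n=1$ and $k\equiv1$.
\end{proof}

By statement~2 of Lemma~\ref{local}, it follows that $f$ is a submersion on
$A$, and that its derivative along $Z^\pm$ never vanishes. Both ends of the
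interval $Z^+$ leave every compact subset of $A$, so the strictly monotone
function $f|_{Z^+}$ has limits $0$ and $m\pi$ at the two ends, in some order.
The same is true of $Z^-$. Thus $f$ maps each of $Z^\pm$ diffeomorphically
onto $(0,m\pi)$, and only one thing remains.

\medskip
Claim 2: $m=1$.

\begin{proof}[Proof of Claim 2]
The curve $\Gamma_{\pi/2}$ is connected and meets both $Z^+$ and $Z^-$, so it
contains a point $q$ with $z(q)=0$. Since $q\ne O$ and $\varphi(q)=\pi/2$, this
point lies on $Y$ and is fixed by $\rho_Y$. By \eqref{basic}, the continuous
function $f+f\circ\rho_Y$ takes values in $\pi\ZZ$, so it is constant on $A$.
At $q$ it equals $\pi$. Hence $f=\pi-f\circ\rho_Y<\pi$ throughout $A$.
\end{proof}

This proves the proposition.
\end{proof}

\stepcounter{theorem}
\subsection{The decomposition theorems}

\begin{theorem}[Hoffman--White]\label{nonperiodic}
Let $S$ be a symmetric, nonperiodic genus-one helicoid. Then:
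\begin{enumerate}[\upshape 1.]
\item $S\setminus(X\cup Z)$ has exactly two components, $D$ and $D'$. They are
simply connected and congruent.
\item $S\cap H=X\cup Z$. One of $D$, $D'$ is contained in $H^+$, and the other
in $H^-$.
\item For $0<c<\pi$, each of $D\cap H_c$ and $D'\cap H_c$ is a smooth embedded
arc joining a point of $Z^+$ to a point of $Z^-$. The two arcs and their
endpoints form a smooth simple closed curve, whose union with $Z$ is
$S\cap H_c$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hoffman--White]\label{periodic}
Let $S$ be a symmetric, periodic genus-one helicoid. Then statements
{\upshape 1--3} hold with $S$ and $Z$ replaced by their intersections with the
slab $\{|z|<h\}$.
\end{theorem}

The fundamental domain $S\cap\{-h<z\le h\}$ used in \cite{HW09} is $M\cup L$.
The line $L$ lies in $H$ and meets the other helicoids $H_c$ only on $Z$, so
Theorem~\ref{periodic} is the statement proved there.

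\begin{proof}[Proof of Theorems~\ref{nonperiodic} and \ref{periodic}]
Since $0<f<\pi$ on $A$, the first identity in \eqref{basic} gives
\begin{equation}\label{slices}
   M\cap H=X\cup(M\cap Z),\qquad
   M\cap H_c=\Gamma_c\cup(M\cap Z)\quad(0<c<\pi).
\end{equation}
A proper submersion onto an interval is a trivial fiber bundle. So
Proposition~\ref{fibration} identifies $A$ with the product of $(0,\pi)$ and a
circle, in such a way that the $\Gamma_c$ are the fibers and $Z^+$, $Z^-$ are
two disjoint sections. The complement of these sections is
$M\setminus(X\cup Z)$. It consists of two open disks $D$ and $D'$, each of which
contains exactly one of the two arcs of $\Gamma_c\setminus Z$. Together with
\eqref{slices}, this proves statement~3.

By \eqref{slices}, $D\cup D'=M\setminus H$, so each disk lies in $H^+$ or in
$H^-$. The half-turn $\rho_Z$ preserves $M$ and changes the sign of $\eta_0$.
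The disks therefore lie on opposite sides of $H$, and $\rho_Z$ carries one
onto the other. This proves statements~1 and~2.
\end{proof}

\end{document}
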